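\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\title{Spanners for Locally Bounded Color Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A color fault-tolerant spanner [Petruschka, Sapir and Tzalik, ITCS 2024] approximates distances after any $f$ color classes of vertices or edges crash. We show that the budget $f$ need not be global. At almost no cost in size, a $(2k-1)$-spanner of an $n$-vertex weighted graph can survive the crash of \emph{arbitrarily many} color classes, provided that each surviving vertex sees at most $f$ of them.
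\begin{itemize}
\item The size is $fn^{1+1/k}$ for edge colors, $f^{1-1/k}n^{1+1/k}$ for vertex colors, and $f^{2-1/k}n^{1+1/k}$ for both, up to a factor $k^{O(1)}$. The constructions take polynomial time, and the matching lower bounds do not assume the Girth Conjecture.
\item For uncolored simple graphs, where our model is that of bounded-degree faults, we obtain $O(k^2f^{1-1/k}n^{1+1/k})$ edges. The previous bound had $O(k)^k$ in place of $k^2$ and allowed only edges to fail [Bodwin, Haeupler and Parter, SODA 2024].
\item In the same uncolored model we obtain stretch $O(\log(2n/f))$ with $O(fn\log(2n/f))$ edges. This size is optimal, and so is the stretch at this size. The size bound was previously known only for preserving connectivity [Parter and Tzalik, SOSA 2025], and for that task we achieve it in polynomial time.
\end{itemize}
The first two upper bounds come from counting closed walks, building on Janzer's method for rainbow cycles. The third comes from finding, in every dense enough graph, a subgraph that keeps logarithmic diameter under all bounded-degree faults.
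\end{abstract}

\section{Introduction}

A \emph{$t$-spanner} of an $n$-vertex weighted graph $G$ is a subgraph $H$ in which no distance exceeds $t$ times its value in $G$ \cite{PS89}. Every graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{ADD93}, which is optimal if the Erd\H{o}s Girth Conjecture holds. Since networks are unreliable, a long line of work asks that $H-F$ remain a spanner of $G-F$ for every set $F$ of at most $f$ vertices or edges \cite{CLPR10,BDPW18,BP19,DR20,BDR22}. Two recent models go further and let a linear number of elements fail at once.

\paragraph{Color Faults.}
Petruschka, Sapir and Tzalik \cite{PST24} model \emph{correlated} failures. The edges, the vertices, or both are colored arbitrarily, and any $f$ color classes may fail. In these three settings they obtain $(2k-1)$-spanners with $O(fn^{1+1/k})$, $O(f^{1-1/k}n^{1+1/k})$ and $O(f^{2-1/k}n^{1+1/k})$ edges, and prove tightness under the Girth Conjecture. Distributed constructions were given in \cite{PPST25}.

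\paragraph{Bounded-Degree Faults.}
Bodwin, Haeupler and Parter \cite{BHP24} model \emph{widespread} failures: any edge set of maximum degree $f$ may fail. Their $(2k-1)$-spanners have $O(k)^k\cdot f^{1-1/k}n^{1+1/k}$ edges, and Bodwin and Lopez \cite{BL26} proved an unconditional lower bound of $\Omega(f^{1-1/k}n^{1+1/k})$. Because of the factor $O(k)^k$, no choice of $k$ brings the upper bound down to $n\operatorname{polylog}n$, even for $f=1$. Expander-based constructions avoid this factor at the price of larger stretch \cite{BHP24,CP25}.

Parter and Tzalik \cite{PT25} showed that $\Theta(fn\log(2n/f))$ edges are necessary and sufficient for a \emph{connectivity certificate}, that is, a spanner with no bound on its stretch. Their construction also handles bounded-degree vertex faults, but is inefficient. They ask for efficient constructions and for the optimal sparsity of the spanners. Extending the results of \cite{BHP24} to vertex faults was proposed in that paper, and to our knowledge has remained open for spanners.

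\paragraph{Locally Bounded Color Faults.}
A large network may suffer failures that are both correlated and widespread. Say that a vertex \emph{sees} a color if the color appears on it, on a neighbor, or on an incident edge.

\begin{definition}[LFT Spanner]
A set $F$ of colors is \emph{$f$-local} if every vertex of $G$ that survives $F$ sees at most $f$ colors of $F$. A subgraph $H$ is an \emph{$f$-locally fault-tolerant ($f$-LFT) $t$-spanner} of $G$ if $H-F$ is a $t$-spanner of $G-F$ for every $f$-local $F$.
\end{definition}

Every set of at most $f$ colors is $f$-local, so this strengthens the model of \cite{PST24}. By the \emph{uncolored setting} we mean that $G$ is simple and every vertex and edge has a private color. This is the model of \cite{PT25}, which contains that of \cite{BHP24}.

\subsection{Our Contribution}

Throughout, $k\ge2$ and $1\le f<n$ are integers. Our main result is that making the fault budget local costs only a polynomial in the stretch.

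\begin{theorem}\label{thm:main}
Every colored $n$-vertex weighted multigraph has an $f$-LFT $(2k-1)$-spanner, computable in polynomial time, with at most
\begin{enumerate}
\item $k^{O(1)}\cdot fn^{1+1/k}$ edges if the edges are colored,
\item $k^{O(1)}\cdot f^{1-1/k}n^{1+1/k}$ edges if the vertices are colored, and
\item $k^{O(1)}\cdot f^{2-1/k}n^{1+1/k}$ edges if both are colored.
\end{enumerate}
Each bound is unconditionally tight up to the factor $k^{O(1)}$.
\end{theorem}

Only $k=O(\log n)$ is of interest, so the gap is at most polylogarithmic. Our lower bounds for (1) and (3) use parallel edges. For simple graphs, the conditional lower bounds of \cite{PST24}, which are capped at $n^2$, still apply.

In the uncolored setting we obtain a sharper bound.

\begin{theorem}\label{thm:uncolored}
In the uncolored setting, every $n$-vertex weighted graph has an $f$-LFT $(2k-1)$-spanner with $O(k^2f^{1-1/k}n^{1+1/k})$ edges, computable in polynomial time.
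\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{@{}lccc@{}}
\toprule
\textbf{What fails} & \textbf{Previous upper bound} & \textbf{New upper bound} & \textbf{Lower bound}\\
\midrule
Edges & $O(k)^kf^{1-1/k}$ \cite{BHP24} & $O(k^2f^{1-1/k})$ & $\Omega(f^{1-1/k})$ \cite{BL26}\\
Edges and vertices & -- & $O(k^2f^{1-1/k})$ & $\Omega(f^{1-1/k})$ \cite{BL26}\\
\midrule
Edge colors & -- & $k^{O(1)}f$ & $\Omega(f)$\\
Vertex colors & -- & $k^{O(1)}f^{1-1/k}$ & $\Omega(f^{1-1/k})$\\
Mixed colors & -- & $k^{O(1)}f^{2-1/k}$ & $\Omega(f^{2-1/k})$\\
\bottomrule
\end{tabular}
\caption{Size of $(2k-1)$-spanners under a local budget $f$, divided by $n^{1+1/k}$. All lower bounds are unconditional. The last three are proved in Section~\ref{sec:lower}.}\label{table}
\end{table}

Table~\ref{table} summarizes these results. The factor $k^2$ cannot be replaced by $o(k)$, as taking $k=\Theta(\log(2n/f))$ would then contradict the lower bound for certificates \cite{PT25}. At this sparsest end of the tradeoff we remove the remaining gap.

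\begin{theorem}\label{thm:log}
In the uncolored setting, every $n$-vertex weighted graph has an $f$-LFT spanner with stretch $O(\log(2n/f))$ and $O(fn\log(2n/f))$ edges.
\end{theorem}

This size is needed for any finite stretch \cite{PT25}, and this stretch is needed at this size (Theorem~\ref{thm:loglower}). Our construction for Theorem~\ref{thm:log} takes exponential time, but for connectivity it can be made efficient.

\begin{theorem}\label{thm:cert}
In the uncolored setting, one can compute in polynomial time a subgraph $H$ with $O(fn\log(2n/f))$ edges such that $H-F$ and $G-F$ have the same connected components for every $f$-local $F$.
\end{theorem}

\subsection{Technical Overview}

\paragraph{Upper bounds (Section~\ref{sec:upper}).}
The greedy algorithm inserts an edge $e$ because of some fault set $F_e$. The blocking set analysis of \cite{BP19,PST24} samples colors, discards every edge $e$ for which $F_e$ meets the sample, and is left with a graph of high girth. A local $F_e$ can be huge, so this may discard everything.

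We count closed walks of length $2k$ instead. A walk that contains a cycle has a \emph{predictable} step: the preceding $k$ steps determine a short list containing a color of that step. Janzer \cite{Jan23} showed by Cauchy--Schwarz that closed walks with locally rare conflicts of this kind are few. Theorem~\ref{thm:uncolored} is a direct adaptation of his argument, and serves as a warm-up.

With arbitrary colorings the conflicts are not locally rare, since one color may cover most edges at a vertex. Our solution has two parts.
\begin{itemize}
\item[(1)] We sample colors with probability about $1/f$, which leaves only $O(k)$ relevant colors on each list.
\item[(2)] We multiply the weight of a walk by $\gamma=\Theta(k^3)$ whenever two consecutive edges share a color. Cauchy--Schwarz compares a walk that \emph{switches} to a predictable color with a walk that \emph{keeps} that color, and the latter is $\gamma$ times heavier.
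\end{itemize}
As a result, at least half of the expected weight lies on acyclic walks, which gives a Moore-type bound for the sample. We handle irregular graphs by normalizing by degrees, an idea from \cite{JS24,KLLT24}.

For Theorem~\ref{thm:log}, we choose a distribution on the vertices that maximizes a smooth edge density minus an entropy term. This is a fractional analogue of the extremal subgraphs used to find robust sublinear expanders \cite{ABSZZ}. Maximality gives a logarithmic Sobolev inequality that survives bounded-degree faults, and Herbst's argument (see \cite{Led01}) turns it into a diameter bound.

\paragraph{Lower bounds (Section~\ref{sec:lower}).}
Following \cite{BL26}, we start from Wenger's incidence graphs \cite{Wen91}, in which a whole parallel class of lines is a local fault. We combine them with the usual vertex and edge duplication \cite{BDPW18,PST24}.

\paragraph{Efficient algorithms (Section~\ref{sec:efficient}).}
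As in \cite{DR20,BHP24}, we relax the greedy test. Our relaxations are linear programs, and we analyze them directly. For Theorem~\ref{thm:cert}, a local maximum of the density--entropy objective suffices, and eigenvector steps find one.

\section{Preliminaries: A Unified Local Framework}\label{sec:prelim}

Graphs are undirected and loopless, with positive weights. Parallel edges are allowed outside the uncolored setting, and two of them count as a cycle. We write $c(\cdot)$ for the coloring. The set $C(e)$ of colors that \emph{damage} an edge $e=\{u,v\}$ is:
\begin{center}
\begin{tabular}{@{}cccc@{}}
\toprule
\textbf{Setting} & Edge colors & Vertex colors & Mixed colors, uncolored\\
\midrule
$C(e)=$ & $\{c(e)\}$ & $\{c(u),c(v)\}$ & $\{c(e),c(u),c(v)\}$\\
\bottomrule
\end{tabular}
\end{center}
The graph $G-F$ consists of the edges with $C(e)\cap F=\emptyset$. A vertex \emph{survives} $F$ unless it has a color in $F$. Let $C[x]$ be the set of colors that $x$ sees in $G$, so $C(e)\subseteq C[x]$ for every edge $e$ at $x$. In the uncolored setting, an $f$-local set damages at most $f$ edges at each surviving vertex.

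An edge $e=\{u,v\}$ is \emph{$t$-critical} for a subgraph $H$ if there is an $f$-local $F$, not damaging $e$, such that $H-F$ has no $u$-$v$ path with at most $t$ edges. All our spanners are built by Algorithm~\ref{alg}, with different tests.

\begin{algorithm}[H]
\caption{$\mathsf{LocalGreedy}(G,\mathsf{Test})$}\label{alg}
\begin{algorithmic}[1]
\State $H\gets(V(G),\emptyset)$
\For{$e\in E(G)$, from lightest to heaviest}
\If{$\mathsf{Test}(H,e)$ accepts} insert $e$ into $H$
\EndIf
\EndFor
\State \Return $H$
\end{algorithmic}
\end{algorithm}

\begin{observation}\label{obs:correct}
If the test accepts every $t$-critical edge, then the output is an $f$-LFT $t$-spanner.
\end{observation}
\begin{proof}
Let $F$ be $f$-local and let $e$ be a rejected edge of $G-F$. As $e$ was not critical, $H-F$ joins its ends by at most $t$ edges, none heavier than $e$. Apply this to each rejected edge on a shortest path of $G-F$.
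\end{proof}

\begin{observation}[Splitting]\label{obs:split}
Let $H$ be simple, with $n$ vertices and $m$ edges, and let $\Delta\ge2m/n$ be a positive integer. By splitting vertices and adding isolated ones, $H$ can be turned into a simple graph $J$ with the same edges, $2n$ vertices and maximum degree at most $\Delta$. Every walk in $J$ projects to a walk in $H$ along the same edges.
\end{observation}
\begin{proof}
Distribute the edges at $x$ among $\lceil\deg(x)/\Delta\rceil$ copies of $x$. There are at most $n+2m/\Delta\le2n$ copies in total.
\end{proof}

A \emph{closed walk} of length $2j$ is a sequence $(x_0,e_1,x_1,\dots,e_{2j},x_{2j})$ in which $e_i$ joins $x_{i-1}$ to $x_i$ and $x_{2j}=x_0$. Indices are cyclic. Rotating and reversing the indices gives $4j$ \emph{symmetries}, each of which permutes the set of closed walks of length $2j$.

\section{Upper Bounds}\label{sec:upper}

This section proves the size bounds in Theorems~\ref{thm:main}--\ref{thm:log}. In each analysis, $H$ is the output of Algorithm~\ref{alg} and $m=|E(H)|$.

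\subsection{The Uncolored Setting}

An \emph{arc} is an edge with a direction. For a function $z$ on arcs and a walk $P$, let $z(P)$ be the sum of $z$ over the steps of $P$.

\paragraph{Test A.} Accept $e=\{u,v\}$ if there is a function $z$ from the arcs of the current $H$ to $[0,1]$ such that:
\begin{itemize}
\item[(A1)] The arcs leaving any one vertex have total value at most $f$.
\item[(A2)] $z(P)+z(Q)\ge1$ whenever $P$ is a walk from $u$ with at most $k$ edges, $Q$ is a walk from $v$ with at most $k-1$ edges, and they end at the same vertex.
\end{itemize}

Suppose $e$ is $(2k-1)$-critical because of $F$. Give value $1$ to the damaged arcs whose tail survives, and $0$ to all others. Then (A1) holds. In (A2), one of $P,Q$ contains a damaged edge. Since $u$ and $v$ survive, the first damaged step of that walk has a surviving tail. So the test accepts $e$, and Observation~\ref{obs:correct} applies.

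To bound $m$, assume $m\ge n$. Put $\Delta=\lceil2m/n\rceil\le3m/n$ and take $J$ from Observation~\ref{obs:split}. Let $A$ be its adjacency matrix, and let
\[
T_j=\tr A^{2j}=\sum_{w,x}A^j(w,x)^2
\]
be its number of closed walks of length $2j$.

\begin{lemma}\label{lem:recursion}
$T_j\le32j^2f\Delta\cdot T_{j-1}$ for $2\le j\le k$.
\end{lemma}
\begin{proof}
Let $z_e$ be the function that caused $e$ to be accepted. Extend it by $1$ on both arcs of $e$ and by $0$ on edges inserted later, and view it on $J$. The arcs leaving any vertex now have total value at most $f+1\le2f$. For a walk $R$, let $e(R)$ be its last-inserted edge. For a closed walk $W=(x_0,\dots,x_{2j})$, put
\[
\zeta(W)=z_{e(x_0,\dots,x_j)}(x_j,x_{j+1}).
\]

We claim that $\sum_\tau\zeta(\tau W)\ge1$, where $\tau$ ranges over the $4j$ symmetries. Fix one occurrence on $W$ of $e=e(W)=\{u,v\}$. The other steps form a walk $P$ of $j$ edges from $u$ and a walk $Q$ of $j-1$ edges from $v$, with a common end. We have $z_e(P)+z_e(Q)\ge1$: this is immediate if $e$ occurs again, and follows from (A2) otherwise. For each step of $P$ or $Q$, there is a symmetry $\tau$ that moves it, with its direction, to position $(x_j,x_{j+1})$. This symmetry puts $e$ among the first $j$ edges, so $\zeta(\tau W)$ is the $z_e$-value of the step. Distinct steps give distinct symmetries, and the claim follows.

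Summing over $W$ gives $T_j\le4j\sum_W\zeta(W)$. Let $R$ range over the walks of $j$ edges from $w$ to $x$. Two applications of Cauchy--Schwarz give
\begin{align*}
\sum_W\zeta(W)&=\sum_{w,x}\sum_R\sum_{x'\sim x}z_{e(R)}(x,x')\,A^{j-1}(x',w)\\
&\le\sum_{w,x}A^j(w,x)\Big(2f\sum_{x'\sim x}A^{j-1}(x',w)^2\Big)^{1/2}
\le\big(T_j\cdot2f\Delta T_{j-1}\big)^{1/2}.
\end{align*}
Rearranging proves the lemma.
\end{proof}

The largest eigenvalue of $A$ is at least the average degree $m/n\ge\Delta/3$ of $J$, and $T_1=2m\le n\Delta$. Hence
\[
(\Delta/3)^{2k}\le T_k\le n\Delta\,(32k^2f\Delta)^{k-1}
\quad\Longrightarrow\quad
\Delta\le9(32k^2f)^{1-1/k}n^{1/k}.
\]
Since $m\le n\Delta/2$, this proves the size bound of Theorem~\ref{thm:uncolored}.

\subsection{Local Blocking Sets}

We turn to arbitrary colorings. When vertices have no colors, read $y_{c(x)}$ below as $0$.

\paragraph{Test B.} Accept $e=\{u,v\}$ if there are values $y_c\in[0,1]$, one per color, such that:
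\begin{itemize}
\item[(B1)] $y_c=0$ for all $c\in C(e)$.
\item[(B2)] $\sum_{c\in C[x]}\max\{0,y_c-y_{c(x)}\}\le f$ for every vertex $x$.
\item[(B3)] $\sum_{e'\in P}\sum_{c\in C(e')}y_c\ge1$ for every $u$-$v$ path $P$ in the current $H$ with at most $2k-1$ edges.
\end{itemize}

If $e$ is $(2k-1)$-critical because of $F$, then the indicator of $F$ satisfies these conditions, as the sum in (B2) vanishes at a failed vertex. So the output is an $f$-LFT $(2k-1)$-spanner. The size analysis uses only the following structure.

\begin{definition}[Local Blocking Set]\label{def:blocking}
Let $B$ assign a set $B(e,x)$ of at most $b$ colors to each edge $e$ and vertex $x$ of $H$. A closed walk of length $2k$ is \emph{blocked} if, for some $1\le i\le k$, the set $B(e_i,x_k)$ contains a color of $C(e_{k+1})\setminus C(e_k)$. We call $B$ a \emph{$b$-local blocking set} if every closed walk of length $2k$ whose edges contain a cycle is mapped to a blocked walk by some symmetry.
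\end{definition}

\begin{lemma}\label{lem:blocking}
The output $H$ of Algorithm~\ref{alg} with Test B has a $6k^2f$-local blocking set.
\end{lemma}
\begin{proof}
If $y$ caused $e$ to be accepted, define
\[
B(e,x)=\{c\in C[x]\mid y_c-y_{c(x)}\ge1/(6k^2)\}.
\]
This set has at most $6k^2f$ elements by (B2).

Let $W$ be a closed walk of length $2k$ whose edges contain a cycle $\Sigma$. Let $e$ be the last-inserted edge of $\Sigma$, with values $y$, and put $Y(e')=\max_{c\in C(e')}y_c$. Then $Y(e)=0$ by (B1). By (B3) applied to $\Sigma-e$, some $e^*\in\Sigma$ has $Y(e^*)\ge1/(6k)$.

In one of the two directions around $W$, an occurrence of $e^*$ comes at most $k$ positions after an occurrence of $e$. On this stretch there is an edge $e'$ followed, at a vertex $x$, by an edge $e''$ with $Y(e'')\ge Y(e')+1/(6k^2)$. Let $c\in C(e'')$ attain $Y(e'')$. Then $c\notin C(e')$, and $c\in B(e,x)$ because $y_{c(x)}\le Y(e')$. The symmetry that moves $(e',x,e'')$ to $(e_k,x_k,e_{k+1})$ puts $e$ among the first $k$ edges, and so yields a blocked walk.
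\end{proof}

\subsection{Moore Bounds for Random Color Subgraphs}

Let $H$ have a $b$-local blocking set $B$, and let $S$ contain each color independently with probability $p=1/b$. Let $H[S]$ consist of the vertices that have no color or a color in $S$, and the edges with $C(e)\subseteq S$. Write $n_S$ and $m_S$ for its numbers of vertices and edges, $d_S(x)$ for its degrees, and $\bar d=2m_S/n_S$ for its average degree (with $\bar d=0$ if $n_S=0$).

The graph $H[S]$ may contain many short cycles. The key lemma shows that it still obeys a Moore-type bound.

\begin{lemma}\label{lem:moore}
There is $\Gamma=O(k^{18})$ such that $\Pr[\bar d\ge D]\le2\,\E[n_S]\,(\Gamma/D)^k$ for every $D>0$.
\end{lemma}
\begin{proof}
Put $\gamma=1344k^3$. Give each closed walk $W$ of length $2k$ in $H$ the weight
\[
w_S(W)=\one[W\text{ lies in }H[S]]\cdot\prod_{i=1}^{2k}\frac{\gamma^{|C(e_i)\cap C(e_{i+1})|}}{d_S(x_i)+D},
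\]
and let $T=\E\sum_Ww_S(W)$. The weights are invariant under symmetries.

\medskip\noindent\emph{Step 1: A lower bound on $T$.}
Let $A_S$ be the adjacency matrix of $H[S]$, with multiplicities. Let $\Lambda$ be the diagonal matrix with entries $d_S(x)+D$, and $M=\Lambda^{-1/2}A_S\Lambda^{-1/2}$. Since $\gamma\ge1$, we have $\sum_Ww_S(W)\ge\tr M^{2k}$. If $\bar d\ge D$, the Rayleigh quotient of $M$ at $\Lambda^{1/2}\one$ is $2m_S/(2m_S+Dn_S)\ge1/2$. Therefore
\begin{equation}\label{eq:Tlower}
T\ge4^{-k}\Pr[\bar d\ge D].
\end{equation}

\medskip\noindent\emph{Step 2: Acyclic walks.}
Suppose the edges of $W$ form a tree, and root it at $x_0$. Then $W$ takes $k$ steps away from the root and $k$ steps toward it. Fix $S$, the vertex $x_0$, and one of the at most $4^k$ patterns of directions. Charge each factor $1/(d_S(x)+D)$ to the step leaving $x$. An outward step has at most $d_S(x)$ choices, which contribute at most $1$ together. An inward step is determined by the earlier steps and contributes at most $1/D$. The numerators multiply to at most $\gamma^{6k}$. So acyclic walks contribute at most $\E[n_S](4\gamma^6/D)^k$ to $T$.

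\medskip\noindent\emph{Step 3: The other walks.}
By Definition~\ref{def:blocking}, these contribute at most $4kT'$, where $T'$ is the contribution of blocked walks.

For walks $P,Q$ of $k$ edges with the same start and the same end, let $\langle P,Q\rangle$ be the weight $w_S(PQ^{-1})$ of the closed walk that follows $P$ and returns along $Q$. For other pairs put $\langle P,Q\rangle=0$. Let $\alpha_c(P)$ and $\beta_c(P)$ indicate that $c$ damages the first and the last edge of $P$, respectively. For a suitable function $a_S\ge0$,
\begin{align*}
\langle P,Q\rangle={}&a_S(P)\,a_S(Q)\cdot\one[\text{same start and same end}]\\
&\cdot\prod_c\big(1+(\gamma-1)\alpha_c(P)\alpha_c(Q)\big)\cdot\prod_c\big(1+(\gamma-1)\beta_c(P)\beta_c(Q)\big).
\end{align*}
Every factor is a positive semidefinite kernel. By the Schur product theorem, so is the kernel $\langle\cdot,\cdot\rangle_c$ obtained by omitting the single factor that involves $\beta_c$. Extend these kernels to sets of walks by summation.

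For a walk $P$ ending at $x$, let $B(P)=\bigcup_{e\in P}B(e,x)$, a set of at most $kb$ colors. Define
\[
\cP_c=\{P\mid c\in B(P),\ \beta_c(P)=0\},\qquad\cQ_c=\{Q\mid\beta_c(Q)=1\}.
\]
Every blocked walk is $PQ^{-1}$ with $(P,Q)\in\cP_c\times\cQ_c$ for some $c$. The omitted factor equals $1$ on $\cP_c\times\cQ_c$ and on $\cP_c\times\cP_c$, and equals $\gamma$ on $\cQ_c\times\cQ_c$. Cauchy--Schwarz for $\langle\cdot,\cdot\rangle_c$ thus gives
\[
\langle\cP_c,\cQ_c\rangle^2\le\gamma^{-1}\langle\cP_c,\cP_c\rangle\langle\cQ_c,\cQ_c\rangle.
\]
The left side vanishes unless $c\in S$. Applying Cauchy--Schwarz again, over $c$ and $S$,
\begin{equation}\label{eq:CS}
(T')^2\le\gamma^{-1}\cdot\E\Big[\sum_{c\in S}\langle\cP_c,\cP_c\rangle\Big]\cdot\E\Big[\sum_c\langle\cQ_c,\cQ_c\rangle\Big].
\end{equation}
The second expectation is at most $3T$, because a walk lies in at most three of the sets $\cQ_c$. The first is at most
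\[
\sum_{W=PQ^{-1}}\ \sum_{c\in B(P)}\E\big[\one[c\in S]\,w_S(W)\big].
\]
Fix $W$. At most $6k$ colors damage an edge of $W$, and each contributes at most $\E[w_S(W)]$. Adding any other color $c$ to $S$ does not affect whether $W$ lies in $H[S]$, and can only raise degrees. Such a color contributes $p\,\E[w_{S\cup\{c\}}(W)]\le p\,\E[w_S(W)]$. So the first expectation in \eqref{eq:CS} is at most $(6k+pkb)T=7kT$, and
\[
4kT'\le4k\sqrt{21k/\gamma}\cdot T=T/2.
\]

Steps 2 and 3 give $T\le2\,\E[n_S](4\gamma^6/D)^k$. Together with \eqref{eq:Tlower}, this proves the lemma with $\Gamma=16\gamma^6$.
\end{proof}

\begin{corollary}\label{cor:moore}
If $\E[n_S^3]\le N^3$, then $\E[m_S]=O(\Gamma N^{1+1/k})$.
\end{corollary}
\begin{proof}
Put $D_0=\Gamma(2N)^{1/k}$. Since $\E[n_S]\le N$ and $k\ge2$, we have $\Pr[\bar d\ge tD_0]\le t^{-2}$ for $t\ge1$. Hence
\[
\E[\bar d^{\,3/2}]\le D_0^{3/2}\Big(1+\int_1^\infty\tfrac32t^{-3/2}\,dt\Big)=4D_0^{3/2}.
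\]
By H\"older's inequality, $2\,\E[m_S]=\E[n_S\bar d]\le4^{2/3}ND_0$.
\end{proof}

\subsection{The Three Colored Settings}

We now prove the size bounds of Theorem~\ref{thm:main}. By Lemma~\ref{lem:blocking}, $H$ has a $b$-local blocking set with $b=6k^2f$.

\paragraph{Edge colors.}
Here $n_S=n$ and $\E[m_S]=m/b$. Corollary~\ref{cor:moore} gives $m=O(\Gamma bn^{1+1/k})$, which is part (1).

\paragraph{Vertex colors and mixed colors.}
We may assume $n\ge b$ by adding isolated vertices. As $f<n$, this multiplies $n$ by at most $6k^2$, which the claimed bounds absorb.

Large color classes prevent $n_S$ from being concentrated, so we break them up. Partition the vertices of each color into as few groups of size at most $s=\lceil n/b\rceil$ as possible. One group keeps the old color, and each other group gets a new color. Edges keep their colors. There are at most $n/s\le b$ new colors, and we add all of them to every set $B(e,x)$.

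A blocked walk stays blocked. Indeed, the edge or vertex that carried the color $c\in C(e_{k+1})\setminus C(e_k)$ now carries $c$ or a new color derived from $c$, and neither can damage $e_k$. So the recolored graph has a $2b$-local blocking set.

Sample its colors with $p=1/(2b)$. Then $n_S$ has mean $pn$ and is a sum of independent variables in $[0,s]$, where $s\le4pn$. Expanding the cube,
\[
\E[n_S^3]\le(pn)^3+3s(pn)^2+s^2pn\le29(pn)^3.
\]
Corollary~\ref{cor:moore} gives $\E[m_S]=O(\Gamma(pn)^{1+1/k})$. With vertex colors, $\E[m_S]\ge p^2m$, and so $m=O(\Gamma b^{1-1/k}n^{1+1/k})$. With mixed colors, $\E[m_S]\ge p^3m$, and so $m=O(\Gamma b^{2-1/k}n^{1+1/k})$. These are parts (2) and (3).

\subsection{Logarithmic Stretch}\label{sec:log}

A \emph{$g$-remnant} of a graph is a nonempty subgraph, not necessarily spanning, in which every remaining vertex has lost at most $g$ of its edges. Theorem~\ref{thm:log} rests on the following statement about unweighted graphs.

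\begin{lemma}[Robust Core]\label{lem:core}
Let $1\le g\le N$. Let $J$ be a simple graph with $N$ vertices, at least $32gN(1+\ln(N/g))$ edges, and maximum degree at most $\Delta$. Then some induced subgraph $J[U]$ contains an edge and has the property that all its $g$-remnants have diameter at most $\Delta/g$.
\end{lemma}

\subsubsection{The Objective}

Let $h(a,b)=ab/(a+b)$ and $\psi(a)=a\max\{0,\ln\frac1{ga}\}$, with $h(0,0)=\psi(0)=0$. For a probability vector $\pi$ on $V(J)$, define
\[
\cE(\pi)=\sum_{xy\in E(J)}h(\pi_x,\pi_y),\qquad\Psi(\pi)=\cE(\pi)-8g\sum_x\psi(\pi_x).
\]
The uniform vector has $\Psi=|E(J)|/(2N)-8g\ln(N/g)\ge16g$. Whenever $\Psi(\pi)>0$, the support $U$ of $\pi$ spans an edge. We record the effect of two operations on such a vector.

\paragraph{Dropping a vertex.}
Let $\pi'$ be obtained by setting $\pi_x$ to zero and rescaling. As $h(a,b)\le\min\{a,b\}$ and $J$ is simple, the edges at $x$ contribute at most $\min\{1,N\pi_x\}$ to $\cE(\pi)$. Moreover, $\cE$ is homogeneous of degree one, and $0\le\psi(ta)\le t\psi(a)$ for $t\ge1$. Therefore
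\begin{equation}\label{eq:drop}
\Psi(\pi')\ge\frac{\Psi(\pi)-\min\{1,N\pi_x\}}{1-\pi_x}.
\end{equation}
In particular, dropping $x$ increases $\Psi$ if $\pi_x\Psi(\pi)>1$.

\paragraph{Reweighting.}
For $x\in U$, put
\[
r_x=\frac{\partial\cE}{\partial\pi_x}=\sum_{y\sim x}\Big(\frac{\pi_y}{\pi_x+\pi_y}\Big)^2.
\]
If $\sigma_x=\alpha_x\pi_x$ with all $\alpha_x\ge0$, then
\begin{equation}\label{eq:identity}
\sum_{x\in U}\sigma_xr_x-\cE(\sigma)=\sum_{xy\in E(J[U])}\frac{h(\pi_x,\pi_y)^2(\alpha_x-\alpha_y)^2}{\sigma_x+\sigma_y},
\end{equation}
where $0/0=0$. To see this, apply the identity
\[
\theta^2a+(1-\theta)^2b-h(a,b)=\frac{(\theta a-(1-\theta)b)^2}{a+b}
\]
to each edge, with $a=\sigma_x$, $b=\sigma_y$ and $\theta=\pi_y/(\pi_x+\pi_y)$. Taking $\alpha\equiv1$ gives $\sum_x\pi_xr_x=\cE(\pi)$.

\subsubsection{Proof of Lemma~\ref{lem:core}}

Let $\pi$ maximize the continuous function $\Psi$. Let $\mu=\Psi(\pi)\ge16g$, and let $U$ be the support of $\pi$, which spans an edge. By \eqref{eq:drop}, $\pi_x\le1/\mu<1/g$ for all $x$. So $\Psi$ is smooth near $\pi$ in the coordinates of $U$, and by Lagrange multipliers $r_x-8g\ln\frac1{g\pi_x}$ is constant on $U$. Averaging under $\pi$ shows that the constant is $\mu$:
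\begin{equation}\label{eq:lagrange}
r_x=\mu+8g\ln\frac1{g\pi_x}\qquad(x\in U).
\end{equation}
Put $K=\Delta/(8g)$. From \eqref{eq:lagrange} and $r_x\le\Delta$, we get $r_x\ge16g$ and $g\pi_x\ge\exp(-K)$.

Let $J'$ be a $g$-remnant of $J[U]$, with vertex set $U'$. The term of $y$ in $r_x$ is at most $\min\{1,\pi_y/(4\pi_x)\}$. Hence every $x\in U'$ satisfies
\begin{equation}\label{eq:neighbors}
\sum_{y:\,xy\in E(J')}\pi_y\ \ge\ 4\pi_x(r_x-g)\ \ge\ 60g\pi_x\ \ge\ 60\exp(-K).
\end{equation}

Suppose $\dist_{J'}(u,v)\ge R$ for some $u,v\in U'$ and a positive integer $R$. We must show that $R\le8K$. Consider the functions $\min\{R,\dist_{J'}(u,\cdot)\}$ and $R-\min\{R,\dist_{J'}(u,\cdot)\}$ on $U'$. Let $\phi$ be one whose $\pi$-weighted average over $U'$ is at most $R/2$. It takes values in $[0,R]$, attains $R$, and changes by at most $1$ along each edge of $J'$.

For $0<s\le1$, define
\[
Z(s)=\sum_{x\in U'}\pi_x\exp(s\phi(x)),\qquad
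\alpha_x=\frac{\exp(s\phi(x))}{Z(s)}\quad(x\in U'),
\]
with $\alpha_x=0$ outside $U'$. Then $\sigma_x=\alpha_x\pi_x$ defines a probability vector. By \eqref{eq:neighbors}, the $J'$-neighbors of $x\in U'$ have $\sigma$-mass at least $60g\sigma_x\exp(-1)$, so $\sigma_x<1/g$. Using \eqref{eq:lagrange},
\[
\mu\ge\Psi(\sigma)=\cE(\sigma)-\sum_{x\in U'}\sigma_x(r_x-\mu)+8g\sum_{x\in U'}\sigma_x\ln\alpha_x.
\]
Thus $8g\sum_x\sigma_x\ln\alpha_x$ is at most the right side of \eqref{eq:identity}.

Consider a nonzero term of that sum, with its ends named so that $\alpha_x>\alpha_y$. Then $x\in U'$. Since $h(\pi_x,\pi_y)\alpha_x\le\sigma_x$, the term is at most $(1-\alpha_y/\alpha_x)^2\sigma_x$. This is at most $s^2\sigma_x$ for an edge of $J'$, and at most $\sigma_x$ for each of the at most $g$ edges that $x$ has lost. The whole sum is therefore at most $s^2\Delta+g$, and
\[
s^2\,\frac{d}{ds}\Big(\frac{\ln Z(s)}{s}\Big)=\sum_{x\in U'}\sigma_x\ln\alpha_x\le Ks^2+\frac18.
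\]
Dividing by $s^2$ and integrating from $1/R$ to $1$ yields
\[
\ln Z(1)\le R\ln Z(1/R)+K+R/8.
\]
By convexity of the exponential on $[0,1]$ and the choice of $\phi$,
\[
Z(1/R)\le\frac{1+\exp(1)}2<\exp(5/8).
\]
On the other hand, \eqref{eq:neighbors} at a vertex with $\phi=R$ gives $Z(1)\ge60\exp(R-1-K)\ge\exp(R-K)$. Altogether $R-K\le3R/4+K$, so $R\le8K=\Delta/g$. \qed

\subsubsection{Proof of Theorem~\ref{thm:log}}

Set
\begin{equation}\label{eq:params}
g=f+1,\qquad L=1+\ln(2n/g),\qquad\Delta=2\lceil64gL\rceil,\qquad t=\lceil\Delta/g\rceil.
\end{equation}
Run Algorithm~\ref{alg}, accepting exactly the $t$-critical edges. The output $H$ is an $f$-LFT $t$-spanner with $t=O(\log(2n/f))$. It remains to show that $m<n\Delta/2$.

Otherwise, keep exactly $n\Delta/2$ edges and apply Observation~\ref{obs:split}. The resulting graph $J$ has $N=2n$ vertices and at least $32gNL$ edges, so Lemma~\ref{lem:core} gives a set $U$. Let $e$ be the last-inserted edge of $J[U]$, and let $F$ be the fault set that made it critical. Remove from $J[U]$ the copies of failed vertices, the damaged edges, and $e$. What remains is a $g$-remnant that contains both ends of $e$, so it joins them by at most $t$ edges. These edges are undamaged and were inserted before $e$. Projecting the path to $H$ contradicts the choice of $F$. \qed

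\section{Lower Bounds}\label{sec:lower}

All graphs in this section have unit weights. We first prove the tightness claim of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
There are colored $n$-vertex multigraphs that have no proper $f$-LFT $(2k-1)$-spanner and have $\Omega(fn^{1+1/k})$, $\Omega(f^{1-1/k}n^{1+1/k})$ and $\Omega(f^{2-1/k}n^{1+1/k})$ edges, with edge colors, vertex colors and mixed colors, respectively. The hidden constants are absolute.
\end{theorem}
\begin{proof}
For a prime $q$, let $G_q$ be the incidence graph between the points of $\mathbb{F}_q^k$ and the lines with a direction of the form $(1,a,\dots,a^{k-1})$, where $a\in\mathbb{F}_q$ \cite{Wen91,BL26}. It is $q$-regular and has $2q^k$ vertices. Let $G_1$ be a single point joined to a single line. These graphs have the following known property:
\begin{quote}
$(*)$ A cycle of length at most $2k$ through a line $\ell$ contains another line parallel to $\ell$.
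\end{quote}
Indeed, the cycle has at most $k$ lines, and the differences between its consecutive points are nonzero multiples of their directions that sum to zero. Any set of at most $k$ distinct directions is linearly independent (Vandermonde), so no direction occurs exactly once.

Replace each vertex of $G_q$ by $s$ copies, and join every two copies of adjacent vertices by $t$ parallel edges. With $r=\lceil f/2\rceil$, take $(s,t)=(1,r)$ for edge colors, $(r,1)$ for vertex colors, and $(r,r)$ for mixed colors. We now specify the coloring, and a fault set $F$ for any given edge $e$ between a copy $x^*$ of a point $x$ and a copy $\ell^*$ of a line $\ell$. Here a line counts as parallel to itself.
\begin{itemize}
\item With edge colors, the $i$-th copy of an edge at a line $\ell'$ gets the color $(\ell',i)$. Let $F$ consist of all colors $(\ell',i)$ with $\ell'$ parallel to $\ell$, except $c(e)$.
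\item In the other two settings, all colors are private. Fail all copies of lines parallel to $\ell$ except $\ell^*$, all copies of $x$ except $x^*$, and the $t-1$ other edges between $x^*$ and $\ell^*$.
\end{itemize}
Each point lies on exactly one line parallel to $\ell$. So a surviving vertex sees at most $\max\{r,2r-2\}\le f$ failed colors, and $F$ is $f$-local. It does not damage $e$. A surviving $x^*$-$\ell^*$ path that avoids $e$ projects to a walk in $G_q$ that avoids the edge $x\ell$ and all other lines parallel to $\ell$. By $(*)$, it has more than $2k-1$ edges. Hence every $f$-LFT $(2k-1)$-spanner contains $e$.

Finally, let $X=(n/(2s))^{1/k}\ge1$. By Bertrand's postulate there is $q\in(X/2,X]$ that is prime or equal to $1$. Take as many disjoint copies of the construction as fit into $n$ vertices, with separate palettes, and leave the remaining vertices isolated. At least $n/2$ vertices have degree $stq$, so there are $\Omega(ts^{1-1/k}n^{1+1/k})$ edges.
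\end{proof}

Next we show that the stretch in Theorem~\ref{thm:log} cannot be reduced to $o(\log(n/f))$ while keeping its size bound. We use the hypercube construction of \cite{PT25}, with the standard basis replaced by a Gilbert--Varshamov set of generators.

\begin{theorem}\label{thm:loglower}
For every integer $a\ge1$ there is $\delta>0$ with the following property. For all integers $f\ge1$ and $r\ge1/\delta$, some simple graph with $n=f2^r$ vertices and $afnr/2$ edges has no proper $f$-LFT $\delta r$-spanner, even if only edges may fail.
\end{theorem}
\begin{proof}
Choose $\delta\in(0,1)$ with $(3a/\delta)^\delta<2$. A set of size $ar$ has at most $(3a/\delta)^{\delta r}<2^r$ subsets of size at most $\delta r$. So we can pick $ar$ generators in $\mathbb{F}_2^r$ one at a time, none being a sum of at most $\delta r$ earlier ones. Then none is a sum of at most $\delta r$ others, as one sees by considering the last generator in such a relation.

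On the vertex set $\mathbb{F}_2^r\times[f]$, join $(x,i)$ to $(x',j)$ whenever $x+x'$ is a generator. Given an edge $e$, fail all other edges with the same generator. They form a graph of maximum degree at most $f$. A replacement path for $e$ writes its generator as a sum of others, so it has more than $\delta r$ edges.
\end{proof}

\section{Efficient Constructions}\label{sec:efficient}

\paragraph{Spanners.}
Tests A and B are linear feasibility problems, once each maximum in (B2) is replaced by an auxiliary variable. Only (A2) and (B3) have exponentially many constraints. A violated one can be found by computing cheapest walks with a bounded number of edges, using Bellman--Ford. The ellipsoid method \cite{GLS88} therefore decides both tests in polynomial time. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:uncolored}.

\paragraph{Connectivity Certificates.}
We need a constructive version of Lemma~\ref{lem:core}.

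\begin{lemma}\label{lem:findcore}
Given $J$ and $g$ as in Lemma~\ref{lem:core}, one can find in polynomial time a set $U$ that spans an edge, such that all $g$-remnants of $J[U]$ are connected.
\end{lemma}
\begin{proof}
We maintain a probability vector $\pi$ with support $U$, starting from the uniform one. For $\xi\in\mathbb{R}^U$, put
\[
\cD(\xi)=\sum_{xy\in E(J[U])}\frac{h(\pi_x,\pi_y)^2}{\pi_x+\pi_y}(\xi_x-\xi_y)^2.
\]
Repeat the following steps.
\begin{enumerate}
\item While some $x\in U$ has $\pi_x>1/(2g)$ or $\pi_x<N^{-2}$, drop it.
\item Approximate the minimum of $\cD(\xi)/\Var_\pi(\xi)$ over nonconstant $\xi$, which is a symmetric eigenvalue problem. Either certify that it exceeds $g/2$ and return $U$, or find $\xi$ with ratio at most $g$.
\item Normalize $\xi$ so that $\sum_x\pi_x\xi_x=0$ and $\max_x|\xi_x|=1$. Replace $\pi$ by whichever of the two vectors $\sigma^\pm_x=(1\pm\xi_x/2)\pi_x$ has the larger value of $\Psi$.
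\end{enumerate}

At most $N$ vertices are ever dropped. By \eqref{eq:drop}, as long as $\Psi\ge15g$, dropping a heavy vertex increases $\Psi$, and dropping a light one decreases it by at most $1/N$.

In step 3, averaging \eqref{eq:identity} over the two signs shows that the mean of $\cE(\sigma^\pm)$ is at least $\cE(\pi)-\cD(\xi)/2$. All entries of $\sigma^\pm$ are below $1/g$, and $(1+a)\ln(1+a)+(1-a)\ln(1-a)\ge a^2$ for $|a|<1$. So the mean of $\sum_x\psi(\sigma_x^\pm)$ is at most $\sum_x\psi(\pi_x)-\Var_\pi(\xi)/8$. Hence step 3 increases $\Psi$ by at least
\[
g\Var_\pi(\xi)-\cD(\xi)/2\ \ge\ g\Var_\pi(\xi)/2\ \ge\ 1/(2N^2).
\]
Computing to a sufficiently small inverse-polynomial precision retains half of this gain. It follows that $\Psi\ge16g-1\ge15g$ throughout, so $U$ always spans an edge. Since $\Psi\le N$, there are $O(N^3)$ iterations.

Suppose a $g$-remnant of the returned graph $J[U]$ is disconnected. One of its components $A$ has $\pi(A)\le1/2$, and each vertex of $A$ has at most $g$ edges of $J[U]$ leaving $A$. As $h(\pi_x,\pi_y)^2/(\pi_x+\pi_y)\le\pi_x/4$, we get
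\[
\cD(\one_A)\le g\pi(A)/4\le(g/2)\Var_\pi(\one_A),
\]
which contradicts step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Use the parameters in \eqref{eq:params} and start with $H=G$. While $H$ has at least $n\Delta/2$ edges, take exactly that many and split them into a graph $J$ by Observation~\ref{obs:split}. Find $U$ by Lemma~\ref{lem:findcore}, and delete from $H$ any edge $e$ of $J[U]$.

Let $F$ be an $f$-local set that does not damage $e$. Removing $F$ and $e$ from $J[U]$ leaves a $g$-remnant that contains both ends of $e$, and this remnant is connected. So no deletion changes the components of $H-F$. The process stops with fewer than $n\Delta/2=O(fn\log(2n/f))$ edges.
\end{proof}

\section{Conclusion}

The size bounds for color fault-tolerant spanners remain valid, up to a polynomial in the stretch, when faults are bounded only around each vertex. In this stronger model they are tight without the Girth Conjecture. Several questions remain open.
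\begin{itemize}
\item Can the factor $k^2$ in Theorem~\ref{thm:uncolored} be lowered to $k$ while keeping stretch exactly $2k-1$? We have not tried to optimize the much larger polynomial in Theorem~\ref{thm:main}.
\item Can the spanners of Theorem~\ref{thm:log} be built in polynomial time, and those of Theorem~\ref{thm:main} in near-linear time or in few distributed rounds?
\item How large must LFT spanners of \emph{simple} edge-colored graphs be, without assuming the Girth Conjecture?
\end{itemize}

\begin{thebibliography}{BDPW18}

\bibitem[ABS+25]{ABSZZ}
N.~Alon, M.~Buci\'c, L.~Sauermann, D.~Zakharov, and O.~Zamir.
Essentially tight bounds for rainbow cycles in proper edge-colourings.
\emph{Proc. London Math. Soc.}, 2025.

\bibitem[ADD+93]{ADD93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete Comput. Geom.}, 9:81--100, 1993.

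\bibitem[BDPW18]{BDPW18}
G.~Bodwin, M.~Dinitz, M.~Parter, and V.~Vassilevska Williams.
Optimal vertex fault tolerant spanners (for fixed stretch).
In \emph{SODA}, 2018.

\bibitem[BDR22]{BDR22}
G.~Bodwin, M.~Dinitz, and C.~Robelle.
Partially optimal edge fault-tolerant spanners.
In \emph{SODA}, 2022.

\bibitem[BHP24]{BHP24}
G.~Bodwin, B.~Haeupler, and M.~Parter.
Fault-tolerant spanners against bounded-degree edge failures: Linearly more faults, almost for free.
In \emph{SODA}, 2024. arXiv:2309.06696.

\bibitem[BL26]{BL26}
G.~Bodwin and A.~Lopez.
Unconditional lower bounds for degree fault tolerant spanners.
arXiv:2607.07576, 2026.

\bibitem[BP19]{BP19}
G.~Bodwin and S.~Patel.
A trivial yet optimal solution to vertex fault tolerant spanners.
In \emph{PODC}, 2019.

\bibitem[CLPR10]{CLPR10}
S.~Chechik, M.~Langberg, D.~Peleg, and L.~Roditty.
Fault tolerant spanners for general graphs.
\emph{SIAM J. Comput.}, 39(7):3403--3423, 2010.

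\bibitem[CP25]{CP25}
J.~Chuzhoy and M.~Parter.
Fully dynamic algorithms for graph spanners via low-diameter router decomposition.
In \emph{SODA}, 2025. arXiv:2601.20718.

\bibitem[DR20]{DR20}
M.~Dinitz and C.~Robelle.
Efficient and simple algorithms for fault-tolerant spanners.
In \emph{PODC}, 2020.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[Jan23]{Jan23}
O.~Janzer.
Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles.
\emph{Israel J. Math.}, 2023. arXiv:2006.01062.

\bibitem[JS24]{JS24}
O.~Janzer and B.~Sudakov.
On the Tur\'an number of the hypercube.
\emph{Forum Math. Sigma}, 2024. arXiv:2211.02015.

\bibitem[KLLT24]{KLLT24}
J.~Kim, J.~Lee, H.~Liu, and T.~Tran.
Rainbow cycles in properly edge-colored graphs.
\emph{Combinatorica}, 2024.

\bibitem[Led01]{Led01}
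M.~Ledoux.
\emph{The Concentration of Measure Phenomenon}. AMS, 2001.

\bibitem[PPST25]{PPST25}
M.~Parter, A.~Petruschka, S.~Sapir, and E.~Tzalik.
Parks and recreation: Color fault-tolerant spanners made local.
In \emph{SODA}, 2025. arXiv:2410.07844.

\bibitem[PS89]{PS89}
D.~Peleg and A.~Sch\"affer.
Graph spanners.
\emph{J. Graph Theory}, 13(1):99--116, 1989.

\bibitem[PST24]{PST24}
A.~Petruschka, S.~Sapir, and E.~Tzalik.
Color fault-tolerant spanners.
In \emph{ITCS}, 2024. arXiv:2311.08868.

\bibitem[PT25]{PT25}
M.~Parter and E.~Tzalik.
Connectivity certificate against bounded-degree faults: Simpler, better and supporting vertex faults.
In \emph{SOSA}, 2025. arXiv:2411.11054.

\bibitem[Wen91]{Wen91}
R.~Wenger.
Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s.
\emph{J. Combin. Theory Ser. B}, 52(1):113--116, 1991.

\end{thebibliography}

\end{document}
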